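\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ind}{\operatorname{Index}}

\begin{document}

\title{Finite index subfactors of free Araki--Woods factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a free Araki--Woods factor whose defining representation is not almost periodic and has an almost periodic part of dimension at least two. We show that for every integer $n\geq 2$ there is an irreducible subfactor of index $n$ in $M$ which is not isomorphic to any free Araki--Woods factor. For a suitable $M$ we attach a subfactor $M_H$ to each subgroup $H$ of a free group, preserving finite indices, so that $M_H$ and $M_K$ are isomorphic factors if and only if $H$ and $K$ are conjugate. This $M$ has continuum many non-isomorphic subfactors of index two.

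Thus the finite index Nielsen--Schreier problem has a negative answer in type III.
\end{abstract}

\maketitle

\section{Introduction}

Free Araki--Woods factors were introduced by D.~Shlyakhtenko (\cite{sh}) as the type III counterparts of the free group factors. One such algebra $\Gamma(\cH_\R,U)''$ is attached to each orthogonal representation $U$ of $\R$, and the trivial representations give the free group factors. In \cite{sh} the factors coming from nontrivial almost periodic representations were classified. C.~Houdayer, D.~Shlyakhtenko and S.~Vaes (\cite{hsv}) later classified a large family beyond the almost periodic case. Their main tool is that a state with nonamenable centralizer has a corner which is conjugate to a corner of the free quasi-free state.

By the Nielsen--Schreier theorem, a subgroup of finite index in a free group is free. It is an old problem whether a subfactor of finite index in a free group factor is an interpolated free group factor (see \cite{ju}, \cite{ps2}, \cite{st} for discussions). F.~R\u adulescu (\cite{ra}), D.~Shlyakhtenko and Y.~Ueda (\cite{su}), and S.~Popa and D.~Shlyakhtenko (\cite{ps}) constructed many subfactors for which this is the case, and by \cite{ps} these realize all standard invariants. M.~Stefan (\cite{st}) showed that finite index subfactors of free group factors have no Cartan subalgebras. The recently announced isomorphism of all free group factors (\cite{oa}) does not decide the problem.

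The type III form of the problem asks whether a subfactor of finite index in a free Araki--Woods factor is again a free Araki--Woods factor. To our knowledge it has not been answered. On the positive side, M.~Hartglass and B.~Nelson (\cite{hn}) proved that the non-tracial free von Neumann algebras of finite weighted graphs are almost periodic free Araki--Woods factors, up to an abelian summand. On the negative side, C.~Houdayer and B.~Trom (\cite{ht}) found crossed products of free Araki--Woods factors by $\Z$ which are strongly solid and are not free Araki--Woods factors. Those inclusions have infinite index.

In this paper we answer the type III question in the negative (Theorem \ref{main}). Counterexamples of every integer index $n\geq2$ exist in $\Gamma(\cH_\R,U)''$ as soon as $U$ is not almost periodic and its almost periodic part has dimension at least two. This includes all the non almost periodic factors classified in \cite[Corollary B]{hsv}. For a particular $U$ we prove much more. Each subgroup of a free group gives a subfactor, and the isomorphism class of this subfactor, as an abstract von Neumann algebra, determines the subgroup up to conjugacy. Our method does not apply to the free group factors themselves, and we make no claim about them.

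The proof counts the states whose centralizer is a nonamenable factor, up to conjugacy of corners. By \cite{hsv} a free Araki--Woods factor has at most one class of such states. We show that a subfactor of index $d$ has at most $d$ classes, and that in our examples the classes correspond to the cosets of the subgroup. The relative modular operators between different classes then recover the Schreier graph.

Section 2 contains the definition of this invariant and the facts about free Araki--Woods factors that we need. In section 3 we recall index theory and bound the invariant by the index. In section 4 we construct the subfactors and determine their states. Section 5 contains the main theorem and its consequences for finite group actions.

\section{States with nonamenable centralizer}

Throughout, von Neumann algebras have separable predual, and states and conditional expectations are faithful and normal. We refer to \cite[Chapters VIII and IX]{ta} for modular theory.

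For states $\omega,\psi$ on a von Neumann algebra $P$ put
$$
\sigma_t^{\omega,\psi}(x)=[D\omega:D\psi]_t\,\sigma_t^\psi(x),\qquad x\in P,\ t\in\R.
$$
Thus $\sigma^{\psi,\psi}=\sigma^\psi$, whose fixed point algebra is the centralizer $P^\psi$. We have
\begin{equation}\label{mult}
\sigma_t^{\omega,\psi}(x)\,\sigma_t^{\psi,\chi}(y)=\sigma_t^{\omega,\chi}(xy),\qquad
\sigma_t^{\omega,\psi}(x)^*=\sigma_t^{\psi,\omega}(x^*),
\end{equation}
and for unitaries $u,w\in P$
\begin{equation}\label{inner}
\sigma_t^{\omega\circ\Ad u,\,\psi\circ\Ad w}(x)=u^*\sigma_t^{\omega,\psi}(uxw^*)w.
\end{equation}
If $E\colon M\to P$ is a conditional expectation, then $[D(\omega\circ E):D(\psi\circ E)]_t=[D\omega:D\psi]_t$, so that
\begin{equation}\label{expect}
\sigma_t^{\omega\circ E,\psi\circ E}|_P=\sigma_t^{\omega,\psi},\qquad
E\circ\sigma_t^{\omega\circ E,\psi\circ E}=\sigma_t^{\omega,\psi}\circ E.
\end{equation}

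Let $\xi_\psi$ be the cyclic vector of $L^2(P,\psi)$. The relative modular operator $\Delta_{\omega,\psi}$ satisfies
$$
\Delta_{\omega,\psi}^{it}\,x\xi_\psi=\sigma_t^{\omega,\psi}(x)\xi_\psi .
$$
We denote by $m(\omega,\psi)$ the measure class on $\R$ of the spectral measure of $\log\Delta_{\omega,\psi}$. Since $J\Delta_{\omega,\psi}J=\Delta_{\psi,\omega}^{-1}$ in the standard form, $m(\psi,\omega)$ is the reflection of $m(\omega,\psi)$ in the origin.

\begin{df}
An \emph{eigenoperator} of $\sigma^{\omega,\psi}$ is an element $v\in P$ such that $\sigma_t^{\omega,\psi}(v)=e^{ict}v$ for some $c\in\R$ and all $t\in\R$. We say that $\omega$ and $\psi$ are \emph{linked} if $\sigma^{\omega,\psi}$ has a non-zero eigenoperator. We call a state \emph{large} if its centralizer is a nonamenable factor.
\end{df}

The second part of the next lemma is a version of \cite[Lemma 2.1]{hsv} for pairs of states.

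\begin{lem}\label{link}
\begin{enumerate}
\item Being linked is an equivalence relation on the large states of $P$.
\item Let $\omega,\omega',\psi,\psi'$ be large states, with $\omega'$ linked to $\omega$ and $\psi'$ linked to $\psi$. Then $m(\omega',\psi')$ is a translate of $m(\omega,\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Reflexivity is clear, and symmetry follows from \eqref{mult}. Let $v$ and $w$ be non-zero eigenoperators of $\sigma^{\omega,\psi}$ and $\sigma^{\psi,\chi}$. Then $v^*v$ and $ww^*$ are non-zero elements of the factor $P^\psi$, so $v^*vaww^*\neq0$ for some $a\in P^\psi$. By \eqref{mult}, $vaw$ is a non-zero eigenoperator of $\sigma^{\omega,\chi}$.

(2) Take $v\neq0$ with $\sigma_t^{\omega',\omega}(v)=e^{ict}v$. For $a\in P^\omega$, formula \eqref{mult} gives
$$
\Delta_{\omega',\psi}^{it}\,va=e^{ict}\,va\,\Delta_{\omega,\psi}^{it}
$$
on $L^2(P,\psi)$. Hence for every Borel set $B\subset\R$
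$$
1_{B+c}(\log\Delta_{\omega',\psi})\,va=va\,1_B(\log\Delta_{\omega,\psi}).
$$
Since $P^\omega$ is a factor containing $v^*v$, the supports of the elements $a^*v^*va$ have supremum $1$. So the operators $va$ have no common kernel, and $B$ is null for $m(\omega,\psi)$ whenever $B+c$ is null for $m(\omega',\psi)$. The same argument with $v^*$ gives the converse. Thus $m(\omega',\psi)$ is a translate of $m(\omega,\psi)$. After a reflection we can change the second variable in the same way.
\end{proof}

\begin{df}
We write $\cS(P)$ for the set of equivalence classes of large states on $P$, and $\kappa(P)$ for its cardinality.
\end{df}

We next recall free Araki--Woods factors. Let $U$ be a strongly continuous orthogonal representation of $\R$ on a separable real Hilbert space $\cH_\R$ of dimension at least two. Let $\cH$ be the complexification and $I$ its complex conjugation. Write $U_t=A^{it}$ on $\cH$, so that $IAI=A^{-1}$, and put $T=IA^{1/2}$. On the full Fock space
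$$
\cF=\cF(\cH)=\C\Omega\oplus\bigoplus_{k\geq1}\cH^{\otimes k}
$$
we have the left creation operators $\ell(\xi)$ and the unitaries $\cF(U_t)=1\oplus\bigoplus_k U_t^{\otimes k}$. The \emph{free Araki--Woods factor} $M=\Gamma(\cH_\R,U)''$ is generated by the operators
$$
W(\xi)=\ell(\xi)+\ell(T\xi)^*,\qquad \xi\in\dom T,
$$
and the vector state $\varphi$ of $\Omega$ is the \emph{free quasi-free state}.

Let $\cH^\ap$ be the closed span of the eigenvectors of $U$ in $\cH$, and let $\cH^\wm$ be its orthogonal complement. Both are invariant under $I$. We denote by $N$ the von Neumann algebra generated by the $W(\xi)$ with $\xi\in\cH^\ap\cap\dom T$. Then $\overline{N\Omega}=\cF(\cH^\ap)$.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm(\cite{sh})} The vector $\Omega$ is cyclic and separating for $M$, and $\sigma_t^\varphi=\Ad\cF(U_t)$. With respect to $\varphi$, the algebra $M$ is the free product of $N$ and the algebra generated by the $W(\xi)$ with $\xi\in\cH^\wm\cap\dom T$.
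\item {\rm(\cite{sh}, see also \cite{va})} If $\dim\cH^\ap\geq2$, then $N^\varphi$ is a free group factor.
\item {\rm(\cite[Corollary C]{hsv})} If $\dim\cH^\ap\leq1$, then every state on $M$ has an amenable centralizer.
\item {\rm(\cite[Section 5]{hsv})} Let $\psi$ be a state on $M$ with nonamenable centralizer. Then there is a non-zero partial isometry $v\in M$ such that $p=vv^*\in M^\varphi$, $q=v^*v\in M^\psi$ and
$$
\psi(x)/\psi(q)=\varphi(vxv^*)/\varphi(p),\qquad x\in qMq.
$$
\end{enumerate}
\end{thm}

In (4) we have $\sigma_t^{\varphi,\psi}(v)=(\varphi(p)/\psi(q))^{it}v$. So $\varphi$ and $\psi$ are linked, and we use (4) in this form.

The following lemma is well known, and we include a proof for completeness.

\begin{lem}\label{centr}
\begin{enumerate}
\item Every eigenvector of $\cF(U)$ lies in $\cF(\cH^\ap)$, and every eigenoperator of $\sigma^\varphi$ lies in $N$. In particular $M^\varphi=N^\varphi$.
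\item If $\dim\cH^\ap\geq2$, then $\varphi$ is large and $(M^\varphi)'\cap M=\C1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The convolution of a nonatomic measure with any finite measure is nonatomic. So a tensor product of representations of $\R$ has no eigenvector if one of its factors has none. This proves the first assertion. Let $E_N$ be the $\varphi$-preserving conditional expectation onto $N$. An eigenoperator $x$ satisfies $x\Omega\in\overline{N\Omega}$, and hence $x=E_N(x)$.

(2) The state $\varphi$ is large by (1) and Theorem \ref{known} (2). Put $Q=(M^\varphi)'\cap M$ and take a Haar unitary $u\in N^\varphi$. By the free product decomposition, the $N$-bimodule $L^2(M)\ominus L^2(N)$ has the form $L^2(N)\otimes\mathcal K\otimes L^2(N)$. On it $\Ad u$ acts as $u\otimes1\otimes JuJ$, which has no non-zero fixed vector. Hence $Q\subset N$.

The algebra $Q$ is globally invariant under $\sigma^\varphi$. Let $x\in Q$ and $c\in\R$, and let $x_c\in Q$ be a $\sigma$-weak limit point of
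$$
\frac1{2R}\int_{-R}^Re^{-ict}\sigma_t^\varphi(x)\,dt\qquad(R\to\infty).
$$
By the mean ergodic theorem, $x_c\Omega$ is the component of $x\Omega$ in the eigenspace of $e^{ict}$. So $x_c$ is an eigenoperator, and $x\Omega=\sum_cx_c\Omega$ because $x\in N$. The elements $x_c^*x_c$ and $x_cx_c^*$ lie in the center of $M^\varphi$, so both equal $\|x_c\|^21$. The KMS condition gives $\varphi(x_cx_c^*)=e^c\varphi(x_c^*x_c)$, whence $x_c=0$ for $c\neq0$. Therefore $x=x_0\in M^\varphi\cap Q=\C1$.
\end{proof}

\begin{cor}\label{one}
Every free Araki--Woods factor $M$ satisfies $\kappa(M)\leq1$.
\end{cor}

\begin{proof}
If $\dim\cH^\ap\leq1$ there is no large state. Otherwise $\varphi$ is large, and every large state is linked to it.
\end{proof}

\section{Index theory}

We recall the index of a conditional expectation (\cite{ko}, \cite{pp}), in the formulation of Y.~Watatani (\cite{wa}), and compare it with $\kappa$.

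Let $P\subset M$ be factors and $E\colon M\to P$ a conditional expectation. It has \emph{finite index} if there are $u_1,\dots,u_k\in M$ such that
$$
x=\sum_{j=1}^ku_jE(u_j^*x),\qquad x\in M.
$$
The family $\{(u_j,u_j^*)\}$ is called a \emph{quasi-basis}. The element $\Ind E=\sum_ju_ju_j^*$ is a scalar which depends only on $E$. The inclusion is \emph{irreducible} if $P'\cap M=\C1$. In that case $E$ is unique, and we call $\Ind E$ the index of $P$ in $M$.

Let $e_P$ be the Jones projection of $E$, and let $M_1=\langle M,e_P\rangle$ be the basic construction.

\begin{lem}[\cite{ko}, \cite{pp}, \cite{wa}]\label{basic}
Suppose that $\Ind E=d<\infty$.
\begin{enumerate}
\item $M_1$ is a factor, $e_Pxe_P=E(x)e_P$ for $x\in M$, and $x\mapsto xe_P$ is an isomorphism of $P$ onto $e_PM_1e_P$.
\item There is a conditional expectation $E_1\colon M_1\to M$ of index $d$, and $E_1(y)\geq d^{-1}y$ for all positive $y\in M_1$.
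\end{enumerate}
\end{lem}

\begin{prop}\label{bound}
Let $M$ be a free Araki--Woods factor and $E$ a conditional expectation of finite index from $M$ onto a subfactor $P$. Then
$$
\kappa(P)\leq\Ind E.
$$
\end{prop}

\begin{proof}
Put $d=\Ind E$. Let $\psi_1,\dots,\psi_k$ be large states on $P$, no two of them linked, with $k\geq1$. The centralizer of $\psi_j\circ E$ is a finite von Neumann algebra containing $P^{\psi_j}$, so it is nonamenable. By Theorem \ref{known} we have $\dim\cH^\ap\geq2$, and $\sigma^{\varphi,\psi_j\circ E}$ has a non-zero eigenoperator $v_j\in M$.

Let $a\in M^\varphi$. By \eqref{mult} and \eqref{expect}, $E(v_i^*av_j)$ is an eigenoperator of $\sigma^{\psi_i,\psi_j}$. Hence
\begin{equation}\label{orth}
E(v_i^*av_j)=0\qquad(i\neq j).
\end{equation}
Let $f_j\in M_1$ be the supremum of the range projections of the operators $av_je_P$ with $a\in M^\varphi$. It is non-zero because $E(v_j^*v_j)\neq0$, and it commutes with $M^\varphi$. By \eqref{orth} and Lemma \ref{basic} (1), the projections $f_1,\dots,f_k$ are mutually orthogonal.

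Now $E_1(f_j)$ lies in $(M^\varphi)'\cap M$, so it is a scalar by Lemma \ref{centr}. Since $E_1(f_j)\geq d^{-1}f_j$, this scalar is at least $d^{-1}$. Therefore
$$
1\geq\sum_{j=1}^kE_1(f_j)\geq k/d. \qedhere
$$
\end{proof}

\section{Subfactors associated with subgroups of a free group}

In this section $M=\Gamma(\cH_\R,U)''$ with $\dim\cH^\ap\geq2$ and $\cH^\wm\neq0$. Let $F$ be the free group on a non-empty, finite or countable set of generators $a_1,a_2,\dots$, with unit $e$. Put $S=\{e\}\cup\{a_i,a_i^{-1}\}_i$. The construction below imitates the passage from a bouquet of circles to a covering graph.

\begin{df}
An \emph{$F$-grading} of $U$ is an orthogonal decomposition $\cH=\bigoplus_{s\in S}\cH_s$ into non-zero $U$-invariant subspaces such that $\cH_e=\cH^\ap$ and $I\cH_s=\cH_{s^{-1}}$.
\end{df}

Gradings exist for every $F$. Indeed, $I$ exchanges the positive and the negative spectral subspace of $\log A$ on $\cH^\wm$. The spectral measure there has no atoms, so the positive subspace can be split into non-zero spectral subspaces $\cH_{a_i}$.

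Fix an $F$-grading. For $g\in F$ let $\cF_g$ be the sum of the spaces
$$
\cH_{s_1}\otimes\cdots\otimes\cH_{s_k},\qquad k\geq0,\quad s_j\in S,\quad s_1\cdots s_k=g,
$$
where $k=0$ stands for $\C\Omega$. These subspaces are non-zero and invariant under $\cF(U)$, and $\cF=\bigoplus_g\cF_g$. Similarly, let $\cA_g$ be the linear span of the products $W(\xi_1)\cdots W(\xi_k)$ with $\xi_j\in\cH_{s_j}\cap\dom T$ and $s_1\cdots s_k=g$.

For $\xi\in\cH_s\cap\dom T$ we have $T\xi\in\cH_{s^{-1}}$ and $W(\xi)^*=W(T\xi)$. The operator $W(\xi)$ either adds a first letter $s$ or removes a first letter $s^{-1}$. Hence
$$
\cA_g\cA_h\subset\cA_{gh},\qquad \cA_g^*=\cA_{g^{-1}},\qquad \cA_g\cF_h\subset\cF_{gh}.
$$
Every $\xi\in\dom T$ is the sum of its components in the graph norm of $T$, and $\|W(\xi)\|\leq\|\xi\|+\|T\xi\|$. So $\cA=\sum_g\cA_g$ is a $\sigma$-weakly dense $*$-subalgebra of $M$.

Let $H$ be any subgroup of $F$. Put $X=F/H$ and let $o\in X$ be the coset $H$. For $y,z\in X$ define
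$$
\cF_{y,z}=\bigoplus_{g\,:\,gz=y}\cF_g,\qquad M_{y,z}=\{x\in M: x\Omega\in\cF_{y,z}\},\qquad M_H=M_{o,o}.
$$
Note that $M_{y,y}=M_{gHg^{-1}}$ for $y=gH$, and that $N\subset M_{y,y}$.

\begin{lem}\label{proj}
There are normal projections $E_{y,z}$ of norm one from $M$ onto $M_{y,z}$ such that $E_{y,z}(x)\Omega$ is the component of $x\Omega$ in $\cF_{y,z}$. We have
$$
M_{y,z}\neq0,\qquad M_{y,z}M_{z,w}\subset M_{y,w},\qquad M_{y,z}^*=M_{z,y},
$$
and
\begin{equation}\label{bimod}
E_{y',z'}(axb)=aE_{y,z}(x)b\qquad(a\in M_{y',y},\ x\in M,\ b\in M_{z,z'}).
\end{equation}
\end{lem}

\begin{proof}
Let $Q_g$ be the projection onto $\cF_g$ and $\pi$ the permutation representation of $F$ on $\ell^2(X)$. The operator $Z=\sum_gQ_g\otimes\pi(g)$ is unitary, and
$$
Z(x\otimes1)Z^*=x\otimes\pi(g)\qquad(x\in\cA_g).
$$
By density, $Z(M\otimes1)Z^*\subset M\mathbin{\bar\otimes}B(\ell^2(X))$. Define $E_{y,z}(x)\in M$ to be the $(y,z)$ entry of $Z(x\otimes1)Z^*$.

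This map is a normal contraction. On $\cA_g$ it is the identity if $gz=y$, and zero otherwise. So $E_{y,z}(x)\Omega$ is the component of $x\Omega$ in $\cF_{y,z}$, first for $x\in\cA$ and then for all $x\in M$. As $\Omega$ is separating and cyclic, $E_{y,z}$ is a non-zero projection onto $M_{y,z}$.

It follows that $M_{y,z}$ is the $\sigma$-weakly closed span of the $\cA_g$ with $gz=y$, which gives the rules for products and adjoints. If $gy=y'$ and $kz'=z$, then $ghkz'=y'$ if and only if $hz=y$. This proves \eqref{bimod} for $a\in\cA_g$, $x\in\cA_h$ and $b\in\cA_k$. The general case follows by $\sigma$-weak continuity in each variable.
\end{proof}

In particular, $M_{y,y}$ is a von Neumann subalgebra and $E_{y,y}$ is the $\varphi$-preserving conditional expectation onto it. We write $E=E_{o,o}$.

\begin{prop}\label{index}
\begin{enumerate}
\item $M_H$ is an irreducible subfactor of $M$ of type ${\rm III}_1$.
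\item For each $y\in X$ there is a unitary $u_y$ of $M$ in $M_{y,o}$.
\item If $[F:H]=n<\infty$, then $\{(u_y,u_y^*)\}_{y\in X}$ is a quasi-basis for $E$, and $\Ind E=n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $M^\varphi\subset N\subset M_H$, irreducibility follows from Lemma \ref{centr}. The centralizer of $\varphi|_{M_H}$ is the factor $M^\varphi$. By \cite[Corollaire 3.2.7]{co}, Connes' invariant $S(M_H)$ therefore contains the non-zero spectrum of the modular operator of $\varphi|_{M_H}$. The corresponding unitary group is the restriction of $\cF(U)$ to $\cF_{o,o}$. This space contains $\cH_{a_1}\otimes\cH_{a_1^{-1}}$, where there is no eigenvector. So $S(M_H)$ is uncountable, and $M_H$ is of type ${\rm III}_1$.

(2) By Lemma \ref{proj},
$$
B=\begin{pmatrix}M_{o,o}&M_{o,y}\\ M_{y,o}&M_{y,y}\end{pmatrix}
$$
is a von Neumann subalgebra of $M\otimes M_2(\C)$. Its diagonal corners are type III factors by (1), and its off-diagonal corners are non-zero. So $B$ is a type III factor, and its two diagonal projections are equivalent. The non-zero entry of a partial isometry from the first to the second is the required unitary.

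(3) By \eqref{bimod} we have
\begin{equation}\label{comp}
u_yE(u_y^*x)=E_{y,o}(x),\qquad x\in M.
\end{equation}
Since $\cF=\bigoplus_y\cF_{y,o}$, the sum of these elements over $y$ is $x$. Finally $\sum_yu_yu_y^*=n$.
\end{proof}

Formula \eqref{comp} also holds when $X$ is infinite. By Lemma \ref{proj} we have $u_yM_Hu_z^*=M_{y,z}$. Define states on $M_H$ by
$$
\varphi_y(x)=\varphi(u_yxu_y^*),\qquad y\in X.
$$
The map $\Ad u_y$ is a state preserving isomorphism of $(M_H,\varphi_y)$ onto $(M_{y,y},\varphi)$. So $\varphi_y$ is large, with centralizer $u_y^*M^\varphi u_y$. Since $u_yE(x)u_y^*=E_{y,y}(u_yxu_y^*)$, we also have
\begin{equation}\label{extend}
\varphi_y\circ E=\varphi\circ\Ad u_y\quad\text{on }M.
\end{equation}

\begin{prop}\label{spec}
For $y,z\in X$, the unitary group $\Delta_{\varphi_y,\varphi_z}^{it}$ is unitarily equivalent to the restriction of $\cF(U_t)$ to $\cF_{y,z}$.
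\end{prop}

\begin{proof}
For $x\in M_H$ we have $\|u_yxu_z^*\Omega\|^2=\varphi_z(x^*x)$. So $x\xi_{\varphi_z}\mapsto u_yxu_z^*\Omega$ extends to a unitary from $L^2(M_H,\varphi_z)$ onto $\overline{M_{y,z}\Omega}=\cF_{y,z}$. By \eqref{inner}, \eqref{expect} and \eqref{extend},
$$
u_y\,\sigma_t^{\varphi_y,\varphi_z}(x)\,u_z^*\Omega=\sigma_t^\varphi(u_yxu_z^*)\Omega=\cF(U_t)u_yxu_z^*\Omega. \qedhere
$$
\end{proof}

The next proposition shows that the factor $M_H$ remembers the set of cosets.

\begin{prop}\label{cosets}
The map $y\mapsto[\varphi_y]$ is a bijection from $F/H$ onto $\cS(M_H)$. In particular $\kappa(M_H)=[F:H]$.
\end{prop}

\begin{proof}
By Lemma \ref{centr}, all eigenvectors of $\cF(U)$ lie in $\cF(\cH^\ap)\subset\cF_e$. For $y\neq z$ the space $\cF_{y,z}$ is orthogonal to $\cF_e$. So $\Delta_{\varphi_y,\varphi_z}$ has no eigenvector by Proposition \ref{spec}, and $\varphi_y$ and $\varphi_z$ are not linked.

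Let $\psi$ be a large state on $M_H$. The centralizer of $\psi\circ E$ contains that of $\psi$, so it is nonamenable. By Theorem \ref{known} (4), $\sigma^{\varphi,\psi\circ E}$ has a non-zero eigenoperator $v\in M$. Choose $y\in X$ such that $v\Omega$ has a non-zero component in $\cF_{y,o}$. Then $E(u_y^*v)\neq0$ by \eqref{comp}. By \eqref{inner} and \eqref{extend}, $u_y^*v$ is an eigenoperator of $\sigma^{\varphi_y\circ E,\psi\circ E}$. By \eqref{expect}, $E(u_y^*v)$ is then an eigenoperator of $\sigma^{\varphi_y,\psi}$. Hence $\psi$ is linked to $\varphi_y$.
\end{proof}

\section{Finite index subfactors of free Araki--Woods factors}

We now come to the main theorem.

\begin{thm}\label{main}
\begin{enumerate}
\item Let $M=\Gamma(\cH_\R,U)''$, where $U$ is not almost periodic and $\dim\cH^\ap\geq2$. For every integer $n\geq2$, $M$ has an irreducible subfactor of index $n$ which is not isomorphic to any free Araki--Woods factor.
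\item There is a representation $U$ as in {\rm(1)} which admits, for every free group $F$ of rank $1\leq r\leq\aleph_0$, an $F$-grading with the following property. For all subgroups $H,K\subset F$, the factors $M_H$ and $M_K$ are isomorphic if and only if $H$ and $K$ are conjugate in $F$.
\end{enumerate}
\end{thm}

We first describe the representation in (2). There is a Cantor set $C\subset\R$ which is linearly independent over $\mathbb Q$ (\cite[Chapter 5]{ru}). Such sets also serve to produce examples in \cite{hsv}. Let $\mu$ be a nonatomic probability measure on $C$. Regard the complex space $L^2(C,\mu)$ as a real Hilbert space, and put
$$
\cH_\R=\R^2\oplus L^2(C,\mu),
$$
with $U_t$ acting trivially on $\R^2$ and by $(U_tf)(p)=e^{itp}f(p)$ on $L^2(C,\mu)$. Then
$$
\cH=\C^2\oplus L^2(C,\mu)\oplus\overline{L^2(C,\mu)},
$$
and $I$ exchanges the last two summands.

Given $F$, partition $C$ into Borel sets $C_i$ of positive measure, one for each generator. We obtain an $F$-grading with $\cH_{a_i}=L^2(C_i,\mu)$. Let $\mu_{a_i}$ be the restriction of $\mu$ to $C_i$, and let $\mu_{a_i^{-1}}$ be its reflection. For $s\neq e$, the spectral measure of $U$ on $\cH_s$ is in the class of $\mu_s$.

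For this grading the edges of the Schreier graph can be read off from the spectra.

\begin{lem}\label{edge}
Let $H\subset F$ be a subgroup, $y,z\in F/H$, and $a_i$ a generator. Then $y=a_iz$ if and only if some translate of $\mu_{a_i}$ is absolutely continuous with respect to $m(\varphi_y,\varphi_z)$.
\end{lem}

\begin{proof}
The representation $U$ is trivial on $\cH_e$. So by Proposition \ref{spec}, a Borel set is null for $m(\varphi_y,\varphi_z)$ if and only if it is null for all the measures
\begin{equation}\label{words}
\mu_{s_1}*\cdots*\mu_{s_k},\qquad k\geq0,\quad s_j\in S\setminus\{e\},\quad s_1\cdots s_kz=y.
\end{equation}
Here the empty convolution is the point mass at $0$. If $y=a_iz$, then $\mu_{a_i}$ is one of these measures, and one implication follows.

\smallskip
\noindent\textbf{Claim.} Let $s\in S\setminus\{e\}$ and $b\in\R$. Then $\mu_s(C_i+b)=0$ unless $s=a_i$ and $b=0$.

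\smallskip
By the independence of $C$, a number $b\neq0$ has at most one expression $b=p-q$ with $p,q\in C$. So $C\cap(C+b)$ has at most one point, and $\mu_{a_j}(C_i+b)=0$ for all $j$. For $b=0$ and $j\neq i$ we use $C_i\cap C_j=\emptyset$. Similarly, for any $b$ the equation $-b=p+q$ determines the set $\{p,q\}\subset C$. So $(-C)\cap(C+b)$ has at most two points, and $\mu_{a_j^{-1}}(C_i+b)=0$ for all $j$. This proves the claim.

\smallskip
Now suppose that $y\neq a_iz$, and let $c\in\R$. The translate of $\mu_{a_i}$ by $c$ is a non-zero measure concentrated on $B=(C_i+c)\setminus\{0\}$. It suffices to show that $B$ is null for each measure in \eqref{words}.

For $k=0$ this is clear. For $k=1$ we have $s_1\neq a_i$, and the claim applies. For $k\geq2$ the measure $\nu=\mu_{s_2}*\cdots*\mu_{s_k}$ is nonatomic, and
$$
(\mu_{s_1}*\nu)(B)\leq\int_\R\mu_{s_1}(C_i+c-p)\,d\nu(p)=0,
$$
because by the claim the integrand vanishes for $p\neq c$.
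\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Choose a $\Z$-grading of $U$, and let $H=n\Z$. By Proposition \ref{index}, $M_H$ is an irreducible subfactor of index $n$. By Proposition \ref{cosets}, $\kappa(M_H)=n\geq2$. By Corollary \ref{one}, $M_H$ is not isomorphic to a free Araki--Woods factor.

(2) We use the representation and the grading described above. If $K=gHg^{-1}$ and $y=gH$, then $u_yM_Hu_y^*=M_{y,y}=M_K$.

Conversely, let $\theta\colon M_H\to M_K$ be an isomorphism. Denote the states constructed in section 4 by $\varphi_y$ $(y\in F/H)$ on $M_H$ and by $\varphi'_w$ $(w\in F/K)$ on $M_K$. The isomorphism induces a bijection of $\cS(M_H)$ onto $\cS(M_K)$. So by Proposition \ref{cosets} there is a bijection
$$
f\colon F/H\to F/K
$$
such that $\varphi_y\circ\theta^{-1}$ is linked to $\varphi'_{f(y)}$ for every $y$. By Lemma \ref{link} (2), $m(\varphi'_{f(y)},\varphi'_{f(z)})$ is a translate of
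$$
m(\varphi_y\circ\theta^{-1},\varphi_z\circ\theta^{-1})=m(\varphi_y,\varphi_z).
$$
The criterion in Lemma \ref{edge} is unaffected by translations. Hence $f(a_iz)=a_if(z)$ for all $i$ and $z$, and $f$ is an isomorphism of $F$-sets. Therefore $H$ is the stabilizer of the point $f(o)\in F/K$, and so it is conjugate to $K$.
\end{proof}

\begin{cor}
There is a free Araki--Woods factor which has, for every integer $n\geq2$, continuum many irreducible subfactors of index $n$ that are pairwise non-isomorphic as factors. None of them is a free Araki--Woods factor.
\end{cor}

\begin{proof}
Take $F=\F_\infty$ in Theorem \ref{main} (2). There are continuum many homomorphisms $F\to\Z/n\Z$ sending $a_1$ to $1$. Their kernels $H$ are distinct normal subgroups of index $n$, so they are pairwise non-conjugate. Each of them gives $\kappa(M_H)=n$.
\end{proof}

The question has a negative answer for extensions of finite index as well.

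\begin{cor}
Let $M$ be as in Theorem \ref{main} {\rm(1)}. For every integer $n\geq2$ there is a factor which contains $M$ with a conditional expectation of index $n$ and is not isomorphic to any free Araki--Woods factor.
\end{cor}

\begin{proof}
Let $P=M_{n\Z}$ as above, and let $M_1$ be the basic construction for $P\subset M$. By Lemma \ref{basic}, $M_1$ is a factor with a corner isomorphic to the type III factor $P$. Hence $M_1\cong P$.
\end{proof}

\begin{rk}
Propositions \ref{index} and \ref{cosets} show that the bound in Proposition \ref{bound} is attained at every integer. They also show that, for any grading, a finite value of $[F:H]$ is the least index with which $M_H$ embeds into any free Araki--Woods factor. If $[F:H]$ is infinite, there is no such embedding of finite index.
\end{rk}

We close with actions of arbitrary finite groups. An orthogonal representation $\rho$ of a group $G$ on $\cH_\R$ which commutes with $U$ induces the \emph{free Bogoljubov action} $W(\xi)\mapsto W(\rho_g\xi)$ on $M$. This action preserves $\varphi$, and it is outer if $\rho$ is faithful (\cite[Section 3]{ht}).

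\begin{prop}\label{group}
Suppose that $\dim\cH^\ap\geq2$. Let $\rho$ be a faithful orthogonal representation of a finite group $G\neq\{e\}$ which commutes with $U$ and is trivial on $\cH^\ap$. Then neither $M\rtimes G$ nor $M^G$ is isomorphic to a free Araki--Woods factor.
\end{prop}

\begin{proof}
The hypotheses force $\cH^\wm\neq0$, so $M$ is of type III. Since the action is outer, $P=M\rtimes G$ is a type III factor. It is therefore isomorphic to its corner $M^G$, and it suffices to show that $\kappa(P)\geq2$.

Let $\lambda_g$ be the canonical unitaries of $P$, and put $\hat\varphi(\sum_gx_g\lambda_g)=\varphi(x_e)$. Then $\sigma_t^{\hat\varphi}(x\lambda_g)=\sigma_t^\varphi(x)\lambda_g$. The group acts trivially on $N$. So by Lemma \ref{centr}, every eigenoperator of $\sigma^{\hat\varphi}$ lies in $N\otimes\C[G]$, and $P^{\hat\varphi}=M^\varphi\otimes\C[G]$.

Let $p_1\neq p_2$ be minimal central projections of $\C[G]$. Choose isometries $w_j\in P$ with $w_jw_j^*=p_j$, and define states on $P$ by
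$$
\psi_j(x)=\hat\varphi(w_jxw_j^*)/\hat\varphi(p_j).
$$
The centralizer of $\psi_j$ is isomorphic to $M^\varphi\otimes\C[G]p_j$, so $\psi_j$ is large. Since $p_j\in P^{\hat\varphi}$, we have
$$
w_1\,\sigma_t^{\psi_1,\psi_2}(x)\,w_2^*=\bigl(\hat\varphi(p_2)/\hat\varphi(p_1)\bigr)^{it}\,\sigma_t^{\hat\varphi}(w_1xw_2^*).
$$
If $x$ is an eigenoperator of $\sigma^{\psi_1,\psi_2}$, it follows that
$$
w_1xw_2^*\in p_1(N\otimes\C[G])p_2=\{0\}.
$$
So $\psi_1$ and $\psi_2$ are not linked.
\end{proof}

\begin{ex}
Let $D$ be the free Araki--Woods factor of the regular representation of $\R$, and let $M=L(\F_2)*D$, the free product with respect to the trace and the free quasi-free state. Then $M$ is a free Araki--Woods factor with $\dim\cH^\ap=2$. Let $\alpha$ be the automorphism of order two which fixes $L(\F_2)$ pointwise and changes the sign of each generator $W(\xi)$ of $D$.

For any $\Z$-grading, the fixed point algebra of $\alpha$ is $M_{2\Z}$. It has exactly two classes of large states. They are represented by states with centralizers $L(\F_2)$ and $u^*L(\F_2)u$, where $u\in M$ is any unitary with $\alpha(u)=-u$. Hence this subfactor of index two is not a free Araki--Woods factor.
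\end{ex}

\end{document}
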